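\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\co}{\colon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\genus}{genus}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Symplectic Lefschetz fibrations on $S^1\times M^3$]
{A short proof of the classification of symplectic Lefschetz fibrations
on $S^1\times M^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Matveyev classified the symplectic Lefschetz fibrations on the
product of a circle with a closed three-manifold, together with the
symplectic structures they define. We give a simpler proof of their
theorem. Singular fibers are excluded by reflecting the circle factor and
blowing up once, with no use of Gabai's theorem on the Thurston norm. The
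remaining surface bundles are identified from the fundamental group, with no
use of Nielsen realization or of extremal quasi-conformal maps.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A fibration of a closed oriented 3--manifold $M$ over the circle determines,
by Thurston's construction \cite{Th}, a deformation class of symplectic forms
on $X=S^1\times M$. Chen and Matveyev \cite{CM} showed that every symplectic
form on $X$ which is carried by a Lefschetz fibration arises in this way. The
purpose of this paper is to simplify the proof of their result.

\begin{thm}[Chen--Matveyev]\label{intro}
Let $M$ be a closed 3--manifold without fake 3--cells, and let $\omega$ be a
symplectic form on $X=S^1\times M$. Suppose that $X$, oriented by $\omega$,
has a Lefschetz fibration with $\omega$--symplectic regular fibers. Then
there are a fibration $p\co M\to S^1$ and a diffeomorphism $h$ of $X$ such
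that $h^*\omega$ is deformation equivalent to the canonical symplectic form
of $p$.
\end{thm}

\noindent{\bf Remarks}\quad
(1) We prove the full version \cite[Theorem 4.1]{CM}, which allows fake
3--cells and also determines the Lefschetz fibration. It is stated in
section~4. The Poincar\'e conjecture is not used.

(2) Etg\"u \cite{Et} extended the conclusion that $M$ fibers to arbitrary
Lefschetz fibrations on a symplectic $S^1\times M$. Bowden \cite{Bo} extended
it to symplectic circle bundles over an irreducible $M$, by a shorter
argument. Both exclude singular fibers by the method of \cite{CM}. Friedl and
Vidussi \cite{FV1} later proved the much deeper theorem that $M$ fibers
whenever $S^1\times M$ is symplectic. These fibering theorems do not identify
the Lefschetz fibration or the deformation class of $\omega$, and we do not
use them.

\medskip

As in \cite{CM}, there are two steps. The first shows that there are no
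singular fibers. In \cite{CM} and \cite{Bo}, a singular fiber is projected to
$M$ and replaced by an embedded surface, using Gabai's theorem \cite{Ga} that
the singular and embedded Thurston norms agree. Here we stay in dimension
four and apply the reflection $(t,m)\mapsto(\bar t,m)$. It turns the node of
the fiber into a \emph{negative} double point, which a blow-up removes without
changing the homology class. The resulting surface violates the ordinary
adjunction inequality.

The second step classifies the surface bundles. In \cite{CM}, the main case
is handled by building a fibered 3--manifold out of the monodromy and
comparing it with $M$ at the end. This takes the Nielsen realization theorem,
Teichm\"uller's uniqueness theorem, a study of cyclic coverings, and a
separate argument for torus fibers. We reverse the order. We first fiber $M$,
then write down the model bundle, and then observe that it is homotopic, and
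therefore isomorphic, to the given one.

The deep results that remain are the adjunction inequality, Stallings'
fibration theorem, and the homotopy type of the diffeomorphism group of a
surface. Each is also used in \cite{CM}. Gauge theory enters through the
first of them only.

Several ideas are borrowed. The division into cases, the use of the tori
$S^1\times(\text{knot})$, and lemma~\ref{deform} come from \cite{CM}. Bowden
\cite{Bo} applied Stallings' theorem as we do in Case~1 of section~4, and
also used \cite{LL} when $b^+=1$. Lemma~\ref{rigid} is a form of the classical
fact that an aspherical surface bundle is determined by its group extension
\cite[Chapter~5]{Hi}. Blowing up double points is a standard device, see
Fintushel and Stern \cite{FS}. Genus bounds which exploit both orientations
of $S^1\times M$ appear in \cite{Kr} and \cite{FV2}. We have not found the
reflection of a singular fiber in the literature.

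Section~2 states the results we quote. Section~3 proves the lemmas on surface
bundles and on singular fibers, and section~4 proves the main theorem.

\section{Recollections}

Manifolds are smooth and connected unless we say otherwise, and $S^1$ is the
unit circle in $\C$, with angular form $d\theta$. Two symplectic forms are
\emph{deformation equivalent} if a path of symplectic forms joins them.

\subsection{Lefschetz fibrations}

Let $X$ be a closed oriented 4--manifold and $B$ a closed orientable surface.
A \emph{Lefschetz fibration} is a smooth surjection $P\co X\to B$ which has
the form $(z_1,z_2)\mapsto z_1z_2$ in an orientation-preserving chart about
each critical point. We keep the conventions of \cite{CM}: fibers are
connected, and distinct critical points lie in distinct fibers. The fibration
is \emph{symplectic} for a symplectic form $\omega$ inducing the orientation
of $X$ if $\omega$ is non-degenerate on every regular fiber.

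Let $F$ be a regular fiber. A singular fiber is homologous to $F$, and it is
an immersed surface with one double point, which is transverse and positive.
The domain of the immersion is obtained by cutting $F$ along a circle, the
vanishing cycle, and attaching two discs. Moreover,
\begin{equation}\label{euler}
\chi(X)=\chi(F)\chi(B)+\#\{\text{singular fibers}\}.
\end{equation}
See \cite[Chapter 8]{GS} for these facts. The next lemma is Thurston's trick,
as in \cite[Lemma 2.1]{CM}.

\begin{lem}\label{deform}
Let $P\co X\to B$ be a surface bundle whose fibers are symplectic for two
symplectic forms $\omega_0$ and $\omega_1$. If the forms induce the same
orientation on $X$ and the same orientation on the fibers, then they are
deformation equivalent.
\end{lem}

\begin{proof}
Put $\omega_\tau=(1-\tau)\omega_0+\tau\omega_1$. All these forms are positive
on the fibers, so $B$ has an area form $\beta$ with
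$\omega_\tau\wedge P^*\beta>0$ for $0\le\tau\le1$. The form
\[
(\omega_\tau+sP^*\beta)^2=\omega_\tau^2+2s\,\omega_\tau\wedge P^*\beta
\]
is positive if $\tau\in\{0,1\}$ and $s\ge0$, and for every $\tau$ if $s$ is
large. Three sides of a rectangle in the $(\tau,s)$--plane give the path.
\end{proof}

\subsection{The adjunction inequality}

Let $(X,\omega)$ be a closed symplectic 4--manifold with canonical class $K$.
A symplectic surface $F$ of square zero, oriented by $\omega$, has
$K\cdot F=2\genus(F)-2$. For smooth surfaces there is an inequality.

\begin{thm}\label{adj}
Let $C\subset X$ be a closed connected oriented embedded surface of positive
genus with $C\cdot C=0$. If $b^+(X)>1$, or if $b^+(X)=1$ and
$[\omega]\cdot C>0$, then $K\cdot C\le 2\genus(C)-2$.
\end{thm}

For $b^+>1$ this is the inequality of \cite{KM,MST} for the class $K$, which
is basic by Taubes \cite{Ta}. For $b^+=1$ it is \cite[Theorem E]{LL}.

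We also recall the symplectic blow-up \cite[Chapter 7]{MS}. The manifold
$\widehat X=X\#\overline{\C P}{}^2$ has a symplectic form whose cohomology
class and canonical class agree with $[\omega]$ and $K$ on the summand
$H_2(X)$ of $H_2(\widehat X)=H_2(X)\oplus\Z E$. Here $E$ is the exceptional
sphere. Note that $b^+(\widehat X)=b^+(X)$.

\subsection{Surfaces and 3--manifolds}

\begin{thm}\label{diff}
Let $F$ be a closed orientable surface of positive genus. The inclusion of
$\Diff(F)$ in the space of self-homotopy equivalences of $F$ is a weak
homotopy equivalence. The identity component $\Diff_0(T^2)$ is homotopy
equivalent to its subgroup of translations, and $\Diff_0(S^2)$ to its
subgroup $SO(3)$.
\end{thm}

In the first statement, both spaces have $\pi_0=\Out(\pi_1F)$, by the
Dehn--Nielsen--Baer theorem. Their identity components are weakly
contractible in genus at least two, and are equivalent to the translations in
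genus one. See \cite{EE} or \cite{Gr} for $\Diff_0$, and \cite{Go} for
homotopy equivalences.

A closed oriented 3--manifold $M$ is the connected sum of a homotopy sphere
and a manifold $N$ without fake 3--cells, the \emph{Poincar\'e associate} of
$M$. Collapsing the punctured homotopy sphere gives a homotopy equivalence
$M\to N$ of degree one.

\begin{thm}\label{three}
Let $N$ be a closed oriented 3--manifold without fake 3--cells.
\begin{enumerate}
\item If $\pi_1N\cong\Z$, then $N$ is diffeomorphic to $S^1\times S^2$.
\item If $N$ is aspherical, then every epimorphism $\pi_1N\to\Z$ with
finitely generated kernel is induced by a fibration $N\to S^1$ with connected
fibers.
\end{enumerate}
\end{thm}

For (1) see \cite[Chapter 5]{He}. Part (2) is Stallings' theorem \cite{St},
which applies because an aspherical $N$ without fake 3--cells is irreducible
and has torsion-free fundamental group.

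\section{Preparatory material}

\subsection{Homotopic surface bundles}

\begin{lem}\label{rigid}
Let $P\co X\to B$ and $Q\co Y\to B$ be smooth bundles over a closed manifold,
whose fibers are closed connected orientable surfaces. Assume that the fiber
of $P$ has positive genus. If $f\co Y\to X$ is a homotopy equivalence with
$P\circ f\simeq Q$, then $f$ is homotopic to a diffeomorphism $h$ with
$P\circ h=Q$.
\end{lem}

\begin{proof}
By homotopy lifting we may assume $P\circ f=Q$. The five lemma, applied to
the homotopy sequences of the bundles, shows that each map of fibers
$f_b\co Y_b\to X_b$ is a homotopy equivalence. In particular the fibers are
diffeomorphic. Thus $f$ is a section of the bundle over $B$ whose fiber at
$b$ is the space of homotopy equivalences $Y_b\to X_b$.

The diffeomorphisms $Y_b\to X_b$ form a second bundle, whose inclusion in the
first is a weak equivalence on fibers by theorem~\ref{diff}. So there is no
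obstruction to deforming $f$, cell by cell over $B$, to a section of the
second bundle. Being a diffeomorphism is a $C^1$--open condition, so a further
small homotopy makes this section smooth in $b$. The result is $h$.
\end{proof}

\subsection{The model fibrations}\label{models}

Let $p\co N\to S^1$ be a fibration of a closed oriented 3--manifold, with
connected fiber $\Sigma$, and put $\alpha=p^*d\theta$. There is a closed
2--form $\eta$ on $N$ with $\alpha\wedge\eta>0$ \cite{Th}. The
\emph{canonical symplectic form} of $p$ is
\[
\Omega=d\theta\wedge\alpha+\eta\qquad\text{on } S^1\times N.
\]
It induces the product orientation. Its deformation class is independent of
$\eta$, because the possible $\eta$ form a convex set. The following bundles
have $\Omega$--symplectic fibers.

(a) For a smooth map $g\co N\to S^1$ and an integer $n>0$, let
\[
P_{g,n}\co S^1\times N\to S^1\times S^1,\qquad
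P_{g,n}(t,m)=\bigl(t^n\,\overline{g(m)},\;p(m)\bigr).
\]
This is a submersion, hence a bundle. Each of its fibers projects to a fiber
of $p$ by an $n$--fold covering, and $\Omega$ restricts to the pull-back of
the area form $\eta$. The fibers are connected exactly when $P_{g,n}$ is
surjective on $\pi_1$. Equivalently, $n$ is prime to the divisibility of
$[g|_\Sigma]\in H^1(\Sigma;\Z)$, which is the condition imposed in \cite{CM}.

(b) If $N=S^1\times B$ and $p$ is the first projection, take the projection
$S^1\times N=T^2\times B\to B$. On its fibers $\Omega$ restricts to the area
form $d\theta\wedge\alpha$.

\subsection{Lemma on singular fibers}

Let $X=S^1\times M$ with $M$ closed and oriented. Then $\chi(X)=0$ and
\begin{equation}\label{kunneth}
H_2(X)=H_2(M)\oplus\bigl([S^1]\times H_1(M)\bigr).
\end{equation}
Both summands are isotropic, so the intersection form is even and
$b^+(X)=b_1(M)$. The reflection $r(t,m)=(\bar t,m)$ reverses the orientation
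of $X$. It acts by $+1$ on the first summand and by $-1$ on the second.

\begin{lem}\label{nodes}
A symplectic Lefschetz fibration on $X=S^1\times M$ is a surface bundle.
\end{lem}

\begin{proof}
Orient the regular fiber $F$ by $\omega$ and let $\gamma$ be its genus.
Suppose that $F_0$ is a singular fiber. If its vanishing cycle separated $F$,
then $F_0$ would consist of two surfaces $F_1,F_2$ with $F_1\cdot F_2=1$ and
$F_1\cdot(F_1+F_2)=0$. This gives $F_1\cdot F_1=-1$, whereas the form is
even. So $F_0$ is an immersed connected surface of genus $\gamma-1$. Formula
\eqref{euler} excludes $\gamma=1$, hence $\gamma-1\ge1$.

The double point of $r(F_0)$ is negative. In a suitable
orientation-preserving chart, its two sheets are the coordinate axes of
$\C^2$, one with the complex orientation and one with the opposite
orientation. Blow up the origin of this chart. The proper transform of
$r(F_0)$ is an \emph{embedded} connected surface $C\subset\widehat X$ of
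genus $\gamma-1$. It meets $E$ in two points of opposite signs, so
$C\cdot E=0$. Therefore
\[
[C]=r_*[F]\in H_2(X)\subset H_2(\widehat X),\qquad C\cdot C=0.
\]
We apply theorem~\ref{adj} to $C$ in the symplectic manifold $\widehat X$.

Suppose $b_1(M)>1$. The class $[F]-r_*[F]$ lies in the second summand of
\eqref{kunneth}. It is therefore represented by an embedded torus
$T=S^1\times k$ of square zero, where $k$ is a knot in $M$.
Theorem~\ref{adj}, for $C\subset\widehat X$ and for $T\subset X$, gives the
contradiction
\[
2\gamma-2=K\cdot F=K\cdot C+K\cdot T\le(2\gamma-4)+0.
\]

Suppose $b_1(M)=1$. Then $H_2(X;\R)$ is a hyperbolic plane, and its only
isotropic lines are the two summands of \eqref{kunneth}. Since $F\cdot F=0$,
it follows that $r_*[F]=\pm[F]$ over $\R$. Orient $C$ so that $[C]=[F]$ over
$\R$. Then $[\omega]\cdot C>0$, and theorem~\ref{adj} again gives
$2\gamma-2=K\cdot C\le2\gamma-4$.

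As $b_1(M)=b^+(X)\ge1$, there is no other case.
\end{proof}

\section{The main theorem}

We can now prove the classification in full.

\begin{thm}[Chen--Matveyev]\label{main}
Let $M$ be a closed oriented 3--manifold with Poincar\'e associate $N$. Let
$\omega$ be a symplectic form inducing the orientation of $X=S^1\times M$,
and let $P\co X\to B$ be a Lefschetz fibration, symplectic for $\omega$, with
regular fiber $F$. Then there are a fibration $p\co N\to S^1$ and a
diffeomorphism $h\co S^1\times N\to X$ such that $h^*\omega$ is deformation
equivalent to the canonical symplectic form of $p$, and such that the
following holds.
\begin{itemize}
\item[\rm(a)] If the loop $P(S^1\times\{pt\})$ is essential in $B$, then $B$
can be identified with $S^1\times S^1$ so that $P\circ h=P_{g,n}$, for some
$g\co N\to S^1$ and $n>0$.
\item[\rm(b)] If this loop is null-homotopic, then $F$ is a torus, and $N$
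can be identified with $S^1\times B$ so that $p$ is the projection to $S^1$
and $P\circ h$ is the projection $T^2\times B\to B$.
\end{itemize}
\end{thm}

\begin{proof}
By lemma~\ref{nodes}, $P$ is a bundle, and so $\chi(F)\chi(B)=0$. Let
$f\co S^1\times N\to X$ be the product of $\Id_{S^1}$ with a homotopy
equivalence $N\to M$ of degree one. Use $f$ to write
\[
\pi_1X=\langle u\rangle\times\pi,\qquad u=[S^1\times\{pt\}],\quad\pi=\pi_1N.
\]
We first find $p$ and an orientation-preserving $h$ satisfying (a) or (b).

Suppose $F=S^2$. Then $B=T^2$ and $P_*\co\pi_1X\to\Z^2$ is an isomorphism. So
$P_*u\ne1$ and $\pi\cong\Z$, and $N=S^1\times S^2$ by theorem~\ref{three}.
The structure group of $P$ reduces to $SO(3)$. The one non-trivial such
bundle has odd intersection form, so $P$ is trivial. A trivialization $h$
gives (a), with $g\equiv1$ and $n=1$.

Suppose $B=S^2$. Then $F=T^2$. The surjection $\Z^2=\pi_1F\to\pi_1X$ is an
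isomorphism, since $b_1(X)=1+b^+(X)\ge2$. So again $N=S^1\times S^2$, and the
boundary map $\pi_2B\to\pi_1F$ vanishes. The image of a generator under this
map is the class of the clutching loop of $P$ in
$\pi_1\Diff_0(T^2)\cong\pi_1F$. Hence $P$ is trivial, and a trivialization
$h$ gives (b). In both of these cases we make $h$ preserve orientation by
composing it, if necessary, with a reflection of $F$.

From now on $F$ and $B$ have positive genus. Then $X$ and $N$ are aspherical,
and there is an exact sequence
\[
1\to\pi_1F\to\langle u\rangle\times\pi\xrightarrow{\,P_*\,}\pi_1B\to1 .
\]

\medskip
\noindent{\bf Case 1}\quad $P_*u\ne1$.

Since $P_*u$ is central, $B$ is a torus. Identify it with $S^1\times S^1$ so
that $P_*u=(n,0)$ with $n>0$. There are homomorphisms
$\psi,\varphi\co\pi\to\Z$ with
\[
P_*(u^jx)=\bigl(nj-\psi(x),\;\varphi(x)\bigr),\qquad x\in\pi,
\]
and $\varphi$ is onto. The group
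$\langle u\rangle\times\ker\varphi=P_*^{-1}(\Z\times0)$ is generated by
$\pi_1F$ and one more element. Its quotient $\ker\varphi$ is therefore
finitely generated, and by theorem~\ref{three} a fibration $p\co N\to S^1$
induces $\varphi$.

Choose any smooth $g\co N\to S^1$ inducing $\psi$. Then $P_{g,n}$ and
$P\circ f$ induce the same surjection onto $\pi_1B$. So $P_{g,n}$ has
connected fibers, and it is homotopic to $P\circ f$. Lemma~\ref{rigid} gives
a diffeomorphism $h\simeq f$ with $P\circ h=P_{g,n}$.

\medskip
\noindent{\bf Case 2}\quad $P_*u=1$.

Now $\pi_1F=\langle u\rangle\times(\pi_1F\cap\pi)$. Hence $F$ is a torus and
$\pi_1F\cap\pi$ is infinite cyclic, generated by an element $z$. We obtain an
exact sequence
\[
1\to\langle z\rangle\to\pi\xrightarrow{\,P_*\,}\pi_1B\to1 .
\]
As $X$ is aspherical, $[F]=\pm[S^1]\times[z]$. Since $[\omega]\cdot F\ne0$,
the class $[z]$ has infinite order in $H_1(M)$.

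It follows that $z$ is not conjugate to $z^{-1}$, so $z$ is central. Lift
standard generators of $\pi_1B$ to elements $a_i,b_i\in\pi$. Then
$\prod[a_i,b_i]=z^e$ for some $e$, and passing to homology shows that $e=0$.
Thus the sequence splits, and $\pi=\langle z\rangle\times\pi_1B$.

By theorem~\ref{three}, the projection $\pi\to\langle z\rangle$ is induced by
a fibration $p\co N\to S^1$. Let $q\co N\to B$ be the restriction of
$P\circ f$ to $\{1\}\times N$. The map $(p,q)\co N\to S^1\times B$ is an
isomorphism on $\pi_1$, hence a homotopy equivalence. By lemma~\ref{rigid},
with base $S^1$, it is homotopic to a diffeomorphism whose first component is
$p$. Identify $N$ with $S^1\times B$ by this diffeomorphism. Then $P\circ f$
and the projection $T^2\times B\to B$ agree on $\pi_1$ up to conjugation, so
they are homotopic. Lemma~\ref{rigid}, with base $B$, gives a diffeomorphism
$h\simeq f$ satisfying (b).

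\medskip
In Cases 1 and 2, $h$ preserves orientation because $f$ has degree one.

It remains to compare $h^*\omega$ with the canonical form $\Omega$ of $p$.
The two forms induce the same orientation on $S^1\times N$. By
subsection~\ref{models}, the fibers of $P\circ h$ are symplectic for both. If
the forms orient these fibers differently, replace $(p,\eta)$ by
$(\bar p,-\eta)$, which replaces $\Omega$ by $-\Omega$. Statement (a) remains
true after conjugating the second coordinate of $B=S^1\times S^1$, and
statement (b) after conjugating the first coordinate of $N=S^1\times B$.
Lemma~\ref{deform} now shows that $h^*\omega$ and $\Omega$ are deformation
equivalent.
\end{proof}

Theorem~\ref{intro} is the case $N=M$. There we may take $f=\Id$, so the
proof also gives an $h$ homotopic to the identity whenever
$M\ne S^1\times S^2$. This property is asserted for all $M$ in a remark in
\cite{CM}. It is not part of either theorem, and we make no claim about it
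for $S^1\times S^2$.

\end{document}
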